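# The homotopy type of the complex of marked colored graphs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In [K], Kiralis defined two complexes $X_n$ and $X_n^{alg}$ on which $\mathrm{Aut}(F_n)$ acts freely. They are nonabelian analogues of Volodin's model for algebraic $K$-theory. Gersten's Steinberg group $StN_n$ acts freely on the universal cover $\tilde X_n$ of a component of $X_n$, and we write $Y_n=\tilde X_n/StN_n$. The main theorem of [K] states that for $n\ge 7$ the sequence
$$0\to H_3(StN_n)\to H_2(\tilde X_n)_{StN_n}\to H_2(Y_n)\to 0 \tag{1}$$
is exact, with terms $\mathbb Z/24$, $\mathbb Z/24\oplus\mathbb Z^n$ and $\mathbb Z^n$.

The left-hand term is now understood in all degrees. Galatius [Ga] proved that $B\mathrm{Aut}(F_\infty)^+$ is a component of $Q=\Omega^\infty S^\infty$. Stable ranges are given by Hatcher and Vogtmann [HV] and, with a better slope mod 2, by Wang [W]. These results concern only the groups. I know of no work on the other two terms since [K], and the purpose of this paper is to determine them in all degrees.

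Let $P_n=(\mathbb{CP}^\infty)^n$. Dropping the subscript $n$ denotes passage to the direct limit. The main results, collected in Theorem 8.2, are as follows. First, there is a map $Y_n\to P_n$ which induces an isomorphism
$$H_p(Y_n)\cong H_p(P_n)\qquad\text{for } n\ge 2p+1 .$$
The cases $p=2$ and $p=3$ are Theorems 6.1 and 3.1 of [K], with the same ranges, and they imply the exactness of (1). Second, there are homotopy equivalences
$$X\simeq X^{alg}\simeq \Omega Q\times P .$$
Third, for each $i$ and all sufficiently large $n$,
$$\pi_i(X_n)\cong\pi_{i+1}^S\oplus\pi_i(P_n).$$

This settles three statements left open in [K]: that $StN$ acts trivially on the homology and homotopy groups of $\tilde X$ (§2.9 there), that the map $\Omega BStN^+\to\tilde X^{alg}$ lifts to $\tilde X$ (§2.11), and that $X\to X^{alg}$ is an equivalence (§1).

Two quantitative questions remain. The bound $2p+1$ is shown to be optimal only for $p\le3$, and the proof of the third result gives no explicit bound on $n$.

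The model for the first two results is Suslin's work on Volodin's space [S1, S2]. He proved that the union of the classifying spaces of the triangular subgroups of $GL_n$ is acyclic through degree $p$ for $n\ge2p+1$. The use of a spare index to kill a class in §3 comes from that theory, and the use of extra marked points follows [HV]. The circle bundles of §2.2 are constructed as in [Ko]. The argument of §5 adapts Hatcher's surgery on sphere systems [H] and uses Sageev's description of vertices by half-spaces [Sa]. From [K] we use only §2, and none of its computations.

## 2. Preliminaries

### 2.1. Colored graphs

A *colored graph* with color set $S$ is a finite connected graph $G$ of rank $|S|$, with basepoint $*$, whose edges are partitioned into nonempty sets $h_i$ ($i\in S$) so that every cycle contains some $h_i$. Deleting one edge from each $h_i$ leaves a maximal tree. The edge deleted from $h_i$ determines a basic cycle $C_i\supset h_i$, and the edges of $h_i$ are required to be oriented coherently along $C_i$. See [K, §§2.1–2.3]. Subdividing edges preserves these conditions.

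A color $i$ is *minimal* if $h_i$ is a cycle, a *singleton* if $|h_i|=1$, and *trivial* if $h_i$ is a single loop at $*$.

**Lemma 2.1.**

(a) *If $S\neq\varnothing$, some color is minimal.*

(b) *If $y$ is minimal, then $G/h_y$ is colored, and the other minimal colors remain minimal.*

(c) *If $L\subset G$ is connected, and $L$ and $G/L$ are colored with disjoint color sets, then $G$ is colored.*

(d) *Deleting a singleton edge, or joining any two points by an edge of a new color, gives a colored graph.*

(e) *The cyclic order in which $C_i$ traverses $h_i$ does not depend on the edges deleted.*

*Proof.* A color $y$ which is minimal in the partial order of [K, §2.5] has $C_y=h_y$. This gives (a).

A cycle of $G/h_y$ lifts to a cycle of $G$ that does not contain all of $h_y$, so it contains another color. Two minimal cycles meet in at most one point, since otherwise proper arcs of them would form a cycle containing no color. This gives (b).

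For (c), a cycle of $G$ either lies in $L$ or has an image containing a cycle of $G/L$. Part (d) is immediate. Part (e) follows from (a) and (b) by induction, since contracting $h_y$ takes the other basic cycles to basic cycles. ∎

### 2.2. The spaces $Y_n$ and $\hat Y_n$

Let $Y(S)$ be the space of metric colored graphs in which each $h_i$ has total length one. An edge of length zero is collapsed, and bivalent vertices other than $*$ are ignored. By [K, §2.4], $Y(\{1,\dots,n\})=X_n/\mathrm{Aut}(F_n)=Y_n$. Adding a trivial color gives the inclusion $Y(S-i)\subset Y(S)$.

By Lemma 2.1(e), the edges of $h_i$ can be joined end to end to form a circle of length one. Let $\hat Y(S)$ be the space of metric colored graphs with one point chosen on each of these circles. Colored graphs have no automorphisms [K, 2.6], so $\hat Y_n\to Y_n$ is a principal $(S^1)^n$-bundle. Let
$$c\colon Y_n\to P_n$$
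be its classifying map.

After a subdivision, each chosen point is a junction of consecutive edges, and it turns the cyclic order of $h_i$ into a linear order. Thus $\hat Y(S)$ is the realization of an $S$-fold simplicial set. Its simplices are colored graphs with linearly ordered edge sets, bivalent vertices now being allowed. Faces collapse edges, degeneracies subdivide them, and the dimension of $G$ is $\sum_i(|h_i|-1)$. In $\hat Y(S)$, the word singleton refers to this subdivided graph. We use normalized chains with integer coefficients.

### 2.3. Known results

Let $\mathrm{SAut}(F_n)$ be the subgroup of automorphisms of determinant one.

1. For $n\ge5$, $StN_n\to \mathrm{SAut}(F_n)$ is the universal central extension, and its kernel maps isomorphically onto $K_2(\mathbb Z)=\mathbb Z/2$ [Ge].
2. For $n\geq 3$, $\pi_1(Y_n)=StN_n$ [K, 2.20].
3. $B\mathrm{Aut}(F_\infty)^+\simeq Q_0$, the base component of $Q$ [Ga].
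4. Every map $P_n\to Q_0$ is null-homotopic. This is the degree zero Segal conjecture for a torus, whose Burnside ring is $\mathbb Z$ [N, F].

We also use Zeeman's comparison theorem. For a map of fibrations whose bases act trivially on the homology of the fibers, homology isomorphisms on base and total space give one on the fiber.

## 3. Eliminating minimal colors

For $I\subset S$, let $\hat Y^I(S)$ be the subcomplex in which all the colors of $I$ are minimal. The goal of this section is the following.

**Proposition 3.1.** *If $y\in I$ and $|S-I|\ge2p$, then*
$$H_p\big(\hat Y^I(S),\hat Y^{I-y}(S-y)\big)=0.$$

The proof is an induction over a larger family of complexes. Put $B=I-y$. For $k,r\ge0$ and a finite set $E$, let $Z(k,r,E)$ be the multisimplicial set defined like $\hat Y(B\sqcup\{y_1,\dots,y_k\}\sqcup E)$, with the following conditions and extra data.

- The colors of $B$ are minimal.
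- The colors $y_1,\dots,y_k$ are minimal, and their first edges all start at one vertex $o$. They therefore form a subdivided rose $L_k$.
- There are $r$ labelled vertices, called *legs*, which need not be distinct. In the realization a leg is an arbitrary point of the graph.

There are $k+r$ commuting idempotent self-maps of $Z(k,r,E)$. The map $\epsilon_{y_i}$ contracts $h_{y_i}$ and restores it as a loop at $o$. Each of the others moves one leg to $*$. Let $R(k,r,E)$ be the quotient of the chain complex by their images, that is, by the graphs in which some $y_i$ is a singleton or some leg is at $*$. It is a direct summand, isomorphic to the common kernel of the idempotents.

**Lemma 3.2.** *$H_p(R(k,r,E))=0$ if $p<\max(k,r)$.*

*Proof.* All generators have dimension at least $k$. Next, the map that forgets the legs has fiber $G^r$ over the graph $G$. Filter the chains, modulo those with a leg at $*$, by the skeleta of $Z(k,0,E)$. The graded pieces have the homology of sums of suspensions of the smash powers $G^{\wedge r}$, which vanishes below degree $r$. The complex $R(k,r,E)$ is a summand of this filtered complex. ∎

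**Lemma 3.3.** *If $k+r\ge1$ and $|E|+k+r>2p$, then $H_p(R(k,r,E))=0$.*

*Proof.* We use induction on $|E|$, for all $k,r,p$ at once. Write $R=R(k,r,E)$. By Lemma 3.2 we may assume $p\ge\max(k,r)$. The hypothesis then gives $|E|+k>p$, and in particular $E\ne\varnothing$.

For $J\subset E$, let $R_J\subset R$ be spanned by the graphs in which all the colors of $J$ are singletons. A generator lying in no $R_j$ has dimension at least $|E|+k>p$. So $H_p(\sum_jR_j)\to H_p(R)$ is onto.

Delete the singleton edges of $J$ and record their ends as $2|J|$ new legs. Splitting by the idempotents of these legs identifies $R_J$ with a direct sum of complexes $R(k,r+r',E-J)$, one for each set of $r'$ new legs.

Consider the Mayer–Vietoris spectral sequence of the $R_j$. If $|J|=a+1\ge2$, then
$$|E-J|+k+r>2p-a-1\ge2(p-a),$$
so $H_{p-a}(R_J)=0$ by induction. Hence the groups $H_p(R_j)$ generate $H_p(R)$.

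The summands of $R_j$ with $r'\ge1$ have no homology in degree $p$, again by induction. Thus deleting the edge $j$ gives an isomorphism
$$H_p(R_j)\cong H_p(R(k,r,E-j)).$$
Every section of the deletion map induces the inverse isomorphism. It therefore suffices to find, for each $j$, one section whose composite with $R_j\subset R$ is zero on $H_p$.

*Case 1: $r\ge1$.* Define $g\colon Z(k,r,E-j)\to Z(k,r,E)$ by attaching an edge of color $j$ from the first leg to $*$. This induces a section. Sliding the first leg along the new edge deforms $g$ into the subcomplex where that leg is at $*$. So the composite of $g$ with the projection to $R$ is zero on homology. The projection from the chains of $Z(k,r,E-j)$ to $R(k,r,E-j)$ is split surjective, so the section is zero on homology too.

*Case 2: $r=0$.* Put $y=y_k$. Given a colored graph $L$ and a map $\phi\colon L_k\to L$, we can replace $G$ by the pushout $G\cup_\phi L$. Whatever was attached at $u\in L_k$ is now attached at $\phi(u)$. By Lemma 2.1(b),(c), the result is colored and the colors of $B$ remain minimal. The construction is continuous in $G$, $L$ and $\phi$.

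Regard $Z^+=Z(k+1,0,E-j)$ as a subcomplex of $Z(k,0,E)$ by naming its last circle $j$. For a word $w$ in $y$ and $j$, let
$$f_w\colon Z(k,0,E-j)\to Z^+$$
be the pushout along the map $L_k\to L_{k+1}$ that sends $y$ to $w$ and fixes the other circles. The map $f_y$ attaches a loop at $o$, so it gives a section.

Let $\alpha\in H_p(Z(k,0,E-j))$ be killed by all the idempotents, and put $\beta=f_{jy*}\alpha$. Then $\epsilon_{y_i}\beta=0$ for $i<k$, and
$$\epsilon_j\beta=f_{y*}\alpha,\qquad \epsilon_y\beta=f_{j*}\alpha,\qquad \epsilon_j\epsilon_y\beta=0 .$$
The class $(1-\epsilon_j)(1-\epsilon_y)\beta$ lies in $H_p(R(k+1,0,E-j))$, which vanishes by induction. Therefore
$$f_{jy*}\alpha=f_{y*}\alpha+f_{j*}\alpha. \tag{2}$$

For $0\le t\le1$, let $L(t)$ be $L_k$ together with an edge $j$ from $o$ to the point $t$ of the circle $y$. Map $y$ into $L(t)$ by going along $j$ and then along $y$ from $t$ to $1$. The resulting pushouts give a homotopy from $f_{jy}$ to $f_j$ in $Z(k,0,E)$. By (2), $f_{y*}\alpha=0$ there. ∎

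*Proof of 3.1.* Put $E=S-I$, so that $\hat Y^I(S)=Z(1,0,E)$. The subcomplex where $y$ is a singleton is $Z(0,1,E)$, and the subcomplex where $y$ is trivial is $\hat Y^{I-y}(S-y)$. So the relative chain complex is an extension of $R(1,0,E)$ by $R(0,1,E)$. Lemma 3.3 applies to both. ∎

## 4. Computation of $H_*(\tilde X_n/StN_n)$

**Theorem 4.1.** *If $n\ge2p+1$, then $\tilde H_p(\hat Y_n)=0$ and $c_*\colon H_p(Y_n)\to H_p(P_n)$ is an isomorphism.*

We state the combinatorial step abstractly, since it is used again in §7.

Let $Z$ be a pointed multisimplicial set with pointed subobjects $Z^y$ ($y\in S$) and pointed idempotent maps $\epsilon_y\colon Z^y\to Z^y$. Assume that $\epsilon_y$ and $\epsilon_{y'}$ preserve $Z^y\cap Z^{y'}$ and commute there. Call $y$ *trivial* in a simplex $G$ if $G\in Z^y$ and $\epsilon_yG=G$. Assume that only finitely many $y$ are nontrivial in any simplex. Put
$$m(G)=\{y: G\in Z^y \text{ and } y \text{ is nontrivial in } G\}.$$
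For a finite set $I$, let $K_I$ be the common kernel of the $\epsilon_y$, $y\in I$, on the chains of $\bigcap_{y\in I}Z^y$.

**Lemma 4.2.** *Suppose $m(G)\neq\varnothing$ for every nondegenerate simplex $G$ other than the basepoint. Then there is a natural spectral sequence*
$$E^1_{a,b}=\bigoplus_{|I|=a+1}H_b(K_I)\ \Longrightarrow\ \tilde H_{a+b}(Z).$$

*Proof.* For nondegenerate $G$, put
$$\tilde G=\prod_{y\in m(G)}(1-\epsilon_y)\,G .$$
This is $G$ plus terms in which fewer indices are nontrivial. Hence the $\tilde G$ form a basis of $C_*(Z)$, and those with $G\in Z^y$ form a basis of $C_*(Z^y)$.

For $G\in Z^y$, the map $\epsilon_y$ kills $\tilde G$ if $y\in m(G)$ and fixes it otherwise. So $K_I$ is spanned by the $\tilde G$ with $I\subset m(G)$. It follows that $\sum_yK_y$ is a complement to the span of the basepoint, and that the Mayer–Vietoris resolution of $\sum_y K_y$ by the $K_I$ is exact. ∎

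*Proof of 4.1.* Take $Z=\hat Y_n$, and let $Z^y$ be the subcomplex where $y$ is minimal. Let $\epsilon_y$ contract $h_y$ and restore it as a trivial color. Every graph other than the rose has a nontrivial minimal color: delete the trivial colors and apply Lemma 2.1(a). So Lemma 4.2 applies.

For $y\in I$, the complex $K_I$ is a direct summand of the relative chain complex in Proposition 3.1. If $|I|=a+1$, then $n-a-1\ge2(p-a)$, so $H_{p-a}(K_I)=0$. Thus $\tilde H_p(\hat Y_n)=0$, and the same holds in lower degrees.

Since $\hat Y_n$ is the homotopy fiber of $c$, the Serre spectral sequence gives the second assertion. ∎

**Proposition 4.3.** *For $1\le p\le3$, the map $c_*\colon H_p(Y_{2p})\to H_p(P_{2p})$ is not injective. The sequence (1) is not exact for $n=6$.*

*Proof.* Take a loop in $Y_2$ representing a Nielsen automorphism. Wedging graphs at the basepoint gives a map $(S^1)^p\to Y_{2p}$, on which $c$ is null-homotopic. Its fundamental class maps to $u^p\in H_p(GL_{2p}(\mathbb F_2);\mathbb F_2)$, where $u$ generates $H_1(GL_2(\mathbb F_2);\mathbb F_2)$. By [W, Theorem 1.1], $u^p\ne0$ for $p\le3$.

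For $p=3$ this also shows that $H_3(Y_6)\to H_3(StN_6)$ is nonzero. Its image is the kernel of the first map in (1). ∎

## 5. The action of $StN$ on $\tilde X$

**Theorem 5.1.** *If $f$ is a map from a finite connected complex to $\tilde X$ and $g\in StN$, then $gf$ is homotopic to $f$. In particular, $StN$ acts trivially on $H_*(\tilde X)$ and $\pi_*(\tilde X)$.*

We regard a point of $X_n$ as the universal cover $\Gamma$ of a marked colored graph. This is a metric tree with a base vertex $*$ and a free action of $F=F_n=\langle x_1,\dots,x_n\rangle$. A *family* is a map from a finite complex to $X_n$. A *section* of a family is a continuous choice of a point in each of its trees.

### 5.1. Attaching an edge

Let $F'=F*\langle z\rangle$, and let $p,q$ be sections of a family. In the disjoint union of trees $F'\times_F\Gamma$, join $\gamma p$ to $\gamma zq$ by an edge of a new color, for every $\gamma\in F'$. By Lemma 2.1(d), this gives a family for $F'$. The case $z=x_{n+1}$, $p=q=*$ is the inclusion $X_n\subset X_{n+1}$.

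**Lemma 5.2.** *The homotopy class of the new family does not depend on $p$ and $q$. It is unchanged if $z$ is replaced by $hzh'$ with $h,h'\in F$.*

*Proof.* Any two sections are homotopic along geodesics. Replacing $z$ by $hzh'$ has the same effect as replacing $(p,q)$ by $(h^{-1}p,h'q)$. ∎

### 5.2. Half-spaces

Each side of an edge of $\Gamma$ determines a *half-space*, the set of $g\in F$ with $g*$ on that side. Distinct edges have distinct half-spaces, and collapsing edges does not change the half-spaces of the others. A *wall* is an $F$-orbit of complementary pairs of half-spaces. The *directions* at a vertex $v$ are the half-spaces of the edges at $v$, taken on the side away from $v$, together with $\{g\}$ if $v=g*$. They partition $F$.

We will specify vertices as follows. Choose one member of each complementary pair of half-spaces of a tree. Suppose that any two chosen sets meet, and that all but finitely many contain some fixed element of $F$. Then the chosen sides have exactly one vertex in common. If the choice depends only on the half-spaces, these vertices are compatible with collapses and so form a section.

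Two subsets of $F$ *cross* if each of them and its complement meets both the other and its complement. Let $U$ be the set of reduced words beginning with $x_1$. Let $\mathcal U$ consist of the translates of $U$ and $U^c$. These are the half-spaces of the $x_1$-edges of the Cayley tree, so no two of them cross.

For a half-space $H$, let $\kappa(H)$ be the number of complementary pairs in $\mathcal U$ that cross $H$. It is finite, because only finitely many edges of the Cayley tree join $H$ to $H^c$. For a finite subcomplex $K\subset X_n$, put
$$\|K\|=\sum\,(3^{\kappa}-1),$$
where the sum is over the walls occurring in $K$.

**Lemma 5.3.** *If $\|K\|>0$, then the inclusion of $K$ in $X_{n+1}$ is homotopic to a map into a finite subcomplex $K_1$ with $\|K_1\|<\|K\|$.*

*Proof.* Let $\mathcal H$ be the set of half-spaces occurring in $K$. Some member of $\mathcal H$ crosses $U$, and only finitely many do. Choose one, $H$, that is minimal under inclusion. If $H_1\in\mathcal H$ and $H_1\subsetneq H$, then $H_1$ does not cross $U$, while $H_1^c$ meets both $U$ and $U^c$. Hence
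$$H_1\subset U\quad\text{or}\quad H_1\subset U^c. \tag{3}$$

*Step 1: attaching a new edge.* Pick $g_+\in H\cap U$ and $g_-\in H-U$. Define two choices $\omega_+$ and $\omega_-$ on the complementary pairs in $\mathcal H\cup\mathcal U$ by this rule. If one member of a pair is a proper subset of $H$, choose the other. Otherwise choose the member containing $g_\pm$.

Any two sets chosen by $\omega_+$ meet. Indeed, either both contain $g_+$, or one has complement properly contained in $H$, and then any set disjoint from it is a proper subset of $H$ and is not chosen. A chosen set that misses $g_+$ separates $g_+$ from $H^c$, so there are only finitely many such sets in each tree. The same holds for $\omega_-$. Thus $\omega_\pm$ define sections over $K$.

Applying the same reasoning to the Cayley tree with all but its $x_1$-edges collapsed, we find $h_\pm\in F$ lying in every member of $\mathcal U$ chosen by $\omega_\pm$. Note that $\omega_+$ chooses $U$ and $\omega_-$ chooses $U^c$. If a tree of $K$ has an edge $e$ with half-space $H$, then $\omega_+$ and $\omega_-$ are both the endpoint $v$ of $e$ on the side of $H$.

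Put $z=h_+x_{n+1}h_-^{-1}$ and attach an edge to the family using $z$ and the sections $\omega_+,\omega_-$. By Lemma 5.2, the result is homotopic to the inclusion of $K$. The same construction, applied to the Cayley tree of $F$ and its vertices $h_+,h_-$, gives the Cayley tree of $F_{n+1}$.

Let $Z^\pm\subset F*\langle z\rangle$ be the set of elements whose normal form begins with $z^{\pm1}$. The group $F_{n+1}$ is the disjoint union of $F$ and the sets $gZ^\pm$, $g\in F$. Each $A\in\mathcal H\cup\mathcal U$ extends to the half-space $A'$ consisting of $A$ and those $gZ^\pm$ for which $\omega_\pm$ chooses $g^{-1}A$. In particular, $U'$ is the set of reduced words of $F_{n+1}$ beginning with $x_1$.

Since chosen sets meet, the operation $A\mapsto A'$ preserves disjointness. It also preserves complements, so $A_1'$ and $A_2'$ cross exactly when $A_1$ and $A_2$ do. For $\gamma\notin F$, one of $\gamma U'$ and its complement lies in a single set $gZ^\pm$, and so crosses no $A'$. It follows that $\kappa(A')=\kappa(A)$ for $A\in\mathcal H$. For the same reasons, the new wall has $\kappa(Z^+)=0$. Thus the norm is unchanged.

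We now drop the primes. In each tree containing $e$, the new edge is a loop $z$ at $v$ in the quotient graph. It contributes the two directions $Z^+\subset U$ and $Z^-\subset U^c$. By (3), every direction at $v$ contained in $H$ lies in one of
$$H_+=H\cap U,\qquad H_-=H-U .$$

*Step 2: surgery.* Equivariantly, pull the directions in $H_+$ off $v$ along a new edge $e_+$, and those in $H_-$ along a new edge $e_-$. These edges have half-spaces $H_+$ and $H_-$. In the quotient graph, $e_+,z,e_-$ form a triangle. Start with $e_\pm$ of length zero and make two moves.

1. Keep $e_-$ collapsed. Then $e_+\cup z$ is a circle, to which we give the color $n+1$. Transfer the length of $z$ to $e_+$. The graph stays colored by Lemma 2.1(c).
2. Keep $z$ collapsed, so that $e_+$ is a singleton. Deleting $e_+$ leaves the original graph with $e$ subdivided into $e$ and $e_-$. Give $e_-$ the color of $e$, and transfer the length of $e$ to $e_-$. The graph stays colored by Lemma 2.1(d).

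Both moves are specified by half-spaces, so they commute with collapses. They are therefore defined on the union of the closed cells containing $e$. Where $e$ has length zero, the second move does nothing.

Let $\lambda$ be the length of $e$, taken to be zero where its wall is absent. First deform this length to $\max(0,2\lambda-1)$, rescaling the other edges of the same color. Next carry out the fraction $\min(1,2\lambda)$ of move 1. Finally, where $\lambda\ge\frac12$, carry out move 2. This is a homotopy of the whole family, stationary where $\lambda=0$. At its end the wall of $H$ has disappeared, and only the walls of $H_+$ and $H_-$ have been introduced.

*Step 3: the norm decreases.* Suppose that a pair $\{A,A^c\}$ in $\mathcal U$ crosses $H_+$. It is not $\{U,U^c\}$, so we may label it so that $A\subset U$ or $A\subset U^c$. Since $A$ meets $H_+$, we have $A\subset U$. Then $A$ meets both $H$ and $H^c$, and so does $A^c\supset U^c$. Thus $A$ crosses $H$.

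Since $U$ crosses $H$ but not $H_+$, we get $\kappa(H_+)<\kappa(H)$. Likewise $\kappa(H_-)<\kappa(H)$. The inequality $2(3^{\kappa-1}-1)<3^\kappa-1$ completes the proof. ∎

*Proof of 5.1.* Let $\rho$ be the automorphism that sends $x_1$ to $x_1x_2$ and fixes the other generators. We first show that $\rho f\simeq f$ for every family $f$ in $X$. By repeated use of Lemma 5.3, we may assume that $f$ lies in a finite subcomplex of some $X_N$ in which no half-space crosses $U$.

From each pair of half-spaces, choose the member that is neither contained in $U$ nor properly contained in $U^c$. Two chosen sets meet, because their complements cannot cover $F_N$. A chosen set that misses $x_1$ separates $x_1$ from $1$, so there are finitely many such sets in each tree. This defines a section $\omega$, and every direction at $\omega$ lies in $U$ or in $U^c$.

Pull the directions contained in $U$ off $\omega$ along a new edge $t$. Its half-space is $U$. So the enlarged tree is obtained from a tree for $\langle x_2,\dots,x_N\rangle$, as in §5.1, by joining points $p$ and $x_1q$ by the edge $t$. Also join $p$ to $x_{N+1}q$ by an edge $z$. In the quotient graph, $t\cup z$ is a circle, to which we give the color $N+1$.

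When $t$ has length zero, this family is homotopic to $f$ by Lemma 5.2. Now transfer the length of $z$ to $t$. The resulting family is obtained from a family for $\langle x_2,\dots,x_{N+1}\rangle$ by attaching a singleton edge, using the generator $x_1$. Applying $\rho$ only replaces this generator by $x_1x_2^{\pm1}$. So $\rho f\simeq f$ by Lemma 5.2.

The normal closure of $\rho$ in $\mathrm{Aut}(F_\infty)$ is $\mathrm{SAut}(F_\infty)$, so this group fixes the homotopy class of every family. Now let $f$ be a map from a finite connected complex to $\tilde X$. Lifting homotopies shows that the stabilizer of its homotopy class in $StN$ maps onto $\mathrm{SAut}(F_\infty)$. Since $StN$ is a perfect central extension, the stabilizer is all of $StN$. ∎

## 6. The homotopy type of $X$

**Theorem 6.1.** *There is a homotopy equivalence $X\simeq\Omega Q\times P$.*

*Proof.* The space $Y$ has perfect fundamental group $StN$. By Theorem 4.1, $Y^+\simeq P$.

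Let $\Phi$ be the homotopy fiber of $Y^+\to BStN^+$. It is simply connected, since $H_1(StN)=H_2(StN)=0$. Compare the fibrations
$$\tilde X\to Y\to BStN\qquad\text{and}\qquad \Phi\to Y^+\to BStN^+ .$$
By Theorem 5.1 and Zeeman's theorem, $\tilde X\to\Phi$ is a homology isomorphism, and hence a homotopy equivalence. So the left square below is homotopy cartesian.
$$\begin{array}{ccccc}
Y&\longrightarrow&BStN&\longrightarrow&B\mathrm{Aut}(F_\infty)\\
\downarrow&&\downarrow&&\downarrow\\
Y^+&\longrightarrow&BStN^+&\longrightarrow&B\mathrm{Aut}(F_\infty)^+
\end{array}$$
The right square is also homotopy cartesian. Indeed, $StN$ is the universal central extension of the commutator subgroup of $\mathrm{Aut}(F_\infty)$, so $BStN$ is the pullback of the 2-connected cover of $B\mathrm{Aut}(F_\infty)^+$.

The homotopy fiber of the top composite is $X$. By Galatius's theorem, $X$ is therefore the homotopy fiber of a map $P\to Q_0$. This map is null-homotopic on each $P_n$ by §2.3(4). There is no $\lim^1$ obstruction, because each $P_n$ is a retract of $P_{n+1}$. So the map is null-homotopic, and its fiber is $\Omega Q\times P$. ∎

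## 7. The map $\mu\colon X\to X^{alg}$

We recall the definitions from [K, §§2.6, 2.9, 2.10]. For an ordering $\sigma$ of the colors, let $T^\sigma$ be generated by the left and right multiplications of $x_i$ by $x_j$ for $i>j$, and by all conjugations of one generator by another. The simplices of $X^{alg}$ are the finite subsets of the cosets $gT^\sigma$, and linear orderings suffice. The map $\mu$ takes a cell to its set of vertices.

Put $Y^{alg}=X^{alg}/\mathrm{Aut}(F_\infty)$, which is homotopy equivalent to $\bigcup_\sigma BT^\sigma$. Its universal cover is $\tilde X^{alg}$, with group $StN$, and $StN$ acts trivially on $H_*(\tilde X^{alg})$ [K, 2.21].

**Theorem 7.1.** *The map $\mu\colon X\to X^{alg}$ is a homotopy equivalence.*

In particular, Kiralis's map $\Omega BStN^+\to\tilde X^{alg}$ lifts to $\tilde X$ up to homotopy.

**Lemma 7.2.** *Let $\sigma$ be a linear ordering. Then $\phi\in T^\sigma$ if and only if, for each $i$, the element $\phi(x_i)$ is conjugate to $x_i$ modulo the normal closure of the $x_j$ with $j<i$.*

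*Proof.* Let $y$ be the least color. Killing $x_y$ maps the group of automorphisms preserving the conjugacy class of $x_y$ onto $\mathrm{Aut}(F_{n-1})$. By [DP, Theorem A], the kernel is generated by the left and right multiplications of other generators by $x_y$ and the conjugations of $x_y$ by other generators. These all lie in $T^\sigma$. Hence $T^\sigma$ is the full preimage of the corresponding subgroup of $\mathrm{Aut}(F_{n-1})$, and the lemma follows by induction. ∎

Let $S=\mathbb N$ and let $I\subset S$ be finite. Let $Y^I\subset Y$ be the subcomplex where the colors of $I$ are minimal. Let $\mathrm{Aut}_I$ be the group of automorphisms preserving the conjugacy class of $x_y$ for each $y\in I$. Let $Y^{alg,I}$ consist of the simplices of $Y^{alg}$ that lie in cosets of $\mathrm{Aut}_I$.

The group $\mathrm{Aut}_I$ has a central extension $A_I$ by $\mathbb Z^I$, namely the group of self-equivalences of a pointed graph that fix $|I|$ distinguished circles pointwise [HW1]. Write $P_I=(\mathbb{CP}^\infty)^I$. The extension defines a map $Y^{alg,I}\to P_I$. Its composite with $\mu$ is given by the $I$-coordinates of $c$, since a point of $\hat Y$ parametrizes each minimal circle.

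**Lemma 7.3.** *These maps, together with killing the colors of $I$, give homology isomorphisms*
$$Y^I\to P_I\times Y(S-I)\qquad\text{and}\qquad Y^{alg,I}\to P_I\times Y^{alg}(S-I).$$

*Proof.* By Proposition 3.1 and Theorem 4.1, $\hat Y^I(S)$ is acyclic. So $c$ identifies the homology of both sides of the first map with $H_*(P)$.

For the second map, it suffices to show that the homotopy fiber of $Y^{alg,I}\to P_I$ maps to $Y^{alg}(S-I)$ by a homology isomorphism. By Lemma 7.2, this fiber is the pullback of the fibration $BA_I\to B\mathrm{Aut}(F_{S-I})$ to $Y^{alg}(S-I)$.

Hatcher and Wahl proved that the inclusion $\mathrm{Aut}(F_{S-I})\to A_I$ is a homology isomorphism [HW1, Theorem A]. So is its left inverse $A_I\to\mathrm{Aut}(F_{S-I})$. We pull this map back in three stages.

First pass to the subgroups of determinant one. Any finitely generated subgroup commutes with the inversion of some generator, so $\mathbb Z/2$ acts trivially on the homology of these subgroups. Zeeman's theorem shows that the restricted map is a homology isomorphism. Next pull back along $BStN\to B\mathrm{SAut}$, and then along $Y^{alg}\to BStN$. The fibers of these two maps are $B\mathbb Z/2$ and $\tilde X^{alg}$, and the action on their homology is trivial. By the Serre spectral sequence, both pullbacks are again homology isomorphisms. ∎

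*Proof of 7.1.* By Theorem 5.1, [K, 2.21] and Zeeman's theorem, it suffices to prove that $\mu\colon Y\to Y^{alg}$ is a homology isomorphism. Pass to barycentric subdivisions, so that $\mu$ is simplicial.

Define $\epsilon_y$ on $Y^{\{y\}}$ as in §4. Define it on $Y^{alg,\{y\}}$ by killing $x_y$ and restoring it as a fixed generator. This is well defined by Lemma 7.2, and $\mu$ commutes with $\epsilon_y$. Both spaces satisfy the hypothesis of Lemma 4.2. For $Y^{alg}$, consider a simplex in a coset of $T^\sigma$: by Lemma 7.2, its $\sigma$-least nontrivial generator is preserved up to conjugacy.

Under the maps of Lemma 7.3, $\epsilon_y$ collapses the $y$-th factor of $P_I$. So in both cases $H_*(K_I)$ is the tensor product of $\tilde H_*(\mathbb{CP}^\infty)^{\otimes I}$ with the homology of a copy of $Y$ or of $Y^{alg}$, respectively.

Suppose that $\mu$ is a homology isomorphism through degree $p$. Since $\tilde H_*(\mathbb{CP}^\infty)$ begins in degree two, $\mu$ is then an isomorphism on $E^1_{a,b}$ for all $b\le p+2$. Hence it is an isomorphism on $H_{p+1}$. Induction on $p$ completes the proof. ∎

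## 8. The computation of $\pi_i(X_n)$

Let $n\ge5$. By Theorem 4.1, $\pi_1(\hat Y_n)$ is a perfect central extension of $StN_n$, so it equals $StN_n$. Let $W_n$ be the universal cover of $\hat Y_n$. It is a principal $(S^1)^n$-bundle over $\tilde X_n$, and $W_n\subset W_{n+1}$. By Theorem 6.1 and its proof, the union $W$ has $\pi_i(W)=\pi_{i+1}^S$ for $i\ge2$. In particular, each $H_q(W)$ is finitely generated.

**Lemma 8.1.** *For each $q$, we have $H_q(W,W_n)=0$ for all sufficiently large $n$.*

*Proof.* The edges of a marked graph are dual to spheres in $\#_n(S^1\times S^2)$ minus a ball. Let $\mathcal F_n$ be the complex whose simplices are systems of oriented spheres with connected complement, labelled by distinct colors from $\{1,\dots,n\}$.

We first check that the connectivity of $\mathcal F_n$ tends to infinity. Without labels and orientations, the complex is $(n-2)$-connected and its links are complexes of the same kind [H], so it is Cohen–Macaulay of dimension $n-1$. Adding orientations preserves this property [HW2, Proposition 3.5]. The part of $\mathcal F_n$ over a closed $k$-simplex is a $(k+1)\times n$ chessboard complex, which is $(k-1)$-connected for $n\ge2k+1$ [BLVZ]. Quillen's fiber theorem [Q, Theorem 9.1], applied to $k$-skeleta, shows that $\mathcal F_n$ is $(k-1)$-connected for $n\ge2k+1$.

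For a simplex $s$ of $\mathcal F_n$ with $j$ vertices, let $W_s\subset W_n$ be the subcomplex where the colors of $s$ are singletons dual to the given oriented spheres. A cell with no singleton color has dimension at least $n$. So the $W_s$ cover the $(n-1)$-skeleton of $W_n$.

Suppose $n-j\ge5$. The stabilizer of $s$ in $StN_n$ is $F_{n-j}^{2j}\rtimes StN_{n-j}$, where the first factor moves the ends of the $j$ singleton edges. Deleting these edges maps $W_s$ to a copy of $W_{n-j}$, with products of trees as fibers. Thus $W_s$ deformation retracts to the image of $W_{n-j}$ under a homeomorphism of the pair $(W,W_n)$. This homeomorphism is composed of a deck transformation and a lift of a permutation of colors.

Compare the cover by the $W_s$ with the constant diagram $W$ on $\mathcal F_n$. We obtain a spectral sequence
$$E^1_{a,b}=\bigoplus_{\dim s=a}H_b(W,W_s),$$
which converges to $H_{a+b}(W,W_n)$ in a range of degrees tending to infinity with $n$.

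Assume by induction that the lemma holds in degrees below $q$. For large $n$, the terms with $b<q$ and $a\le q$ vanish. So $H_q(W,W_n)$ is generated by the images of $H_q(W,W_{n-1})$ under homeomorphisms of the above kind. Iterating, there is an $m$, which we may take as large as we like, such that the same is true with $W_m$ in place of $W_{n-1}$ for all $n>m$.

It remains to show that $H_q(W,W_m)\to H_q(W,W_n)$ is zero for large $n$. Each element dies for some $n$, so it suffices to show that $H_q(W,W_m)$ is a finitely generated $\mathbb Z[StN_m]$-module.

The group $StN_m$ is of type $FP_\infty$, by [CV] and §2.3(1). Hence so is every module that is finitely generated as an abelian group. The complex $C_*(W_m)$ consists of finitely generated free modules, and $H_b(W_m)\cong H_b(W)$ for $b<q-1$. It follows that $H_{q-1}(W_m)$ is a finitely generated module. So is the kernel of its surjection onto $H_{q-1}(W)$. The module $H_q(W,W_m)$ is an extension of this kernel by a quotient of $H_q(W)$, and is therefore finitely generated. ∎

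The last theorem gathers the results of the paper.

**Theorem 8.2.**

(a) *For $n\ge2p+1$, we have $H_p(\tilde X_n/StN_n)\cong H_p((\mathbb{CP}^\infty)^n)$. This group is zero for odd $p$, and free of rank $\binom{n+k-1}{k}$ for $p=2k$. The bound is optimal for $1\le p\le3$.*

(b) *There are homotopy equivalences $X\simeq X^{alg}\simeq\Omega Q\times P$, and $StN$ acts trivially on $H_*(\tilde X)$ and $\pi_*(\tilde X)$.*

(c) *For each $i\ge2$ and all sufficiently large $n$, the group $StN_n$ acts trivially on $\pi_i(\tilde X_n)$, and there is a split exact sequence*
$$0\to\pi_{i+1}^S\to\pi_i(\tilde X_n)\to\pi_i\big((\mathbb{CP}^\infty)^n\big)\to0 .$$
*Thus $H_2(\tilde X_n)\cong\mathbb Z/24\oplus\mathbb Z^n$ without passing to coinvariants, and $\pi_i(X_n)\cong\pi_{i+1}^S$ for $i\neq2$, for $n$ large in terms of $i$.*

*Proof.* Part (a) is Theorem 4.1 and Proposition 4.3. Part (b) is Theorems 5.1, 6.1 and 7.1.

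For (c), Lemma 8.1 and the relative Hurewicz theorem give $\pi_i(W_n)\cong\pi_i(W)=\pi_{i+1}^S$ for large $n$. The exact sequence is that of the fibration $W_n\to\tilde X_n\to P_n$. It splits because $\pi_i(P_n)$ is free abelian. It also shows that $\pi_i(\tilde X_n)\to\pi_i(\tilde X)$ is injective, so the action is trivial by Theorem 5.1. Finally, by §2.3, $X_n$ has two components, each with fundamental group $\mathbb Z/2$, in agreement with $\pi_1^S$ and $\pi_2^S$. ∎
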